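# Supersymmetric black branes in $AdS_4\times Q^{111}$ with general baryonic charges

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study supersymmetric black branes of $D=11$ supergravity that approach $AdS_4\times Q^{111}$ in the UV and carry two electric and two magnetic baryonic charges. Within the homogeneous ansatz, an $AdS_2\times\mathbb R^2$ horizon exists precisely when the charges satisfy four piecewise linear inequalities, and it is then unique. We prove that each such horizon is joined to $AdS_4\times Q^{111}$ by a two-parameter family of domain walls. The parameters are the leading modes of the Betti scalars and can take any values, including zero. The proof uses the Raychaudhuri equation and a degree argument, with no numerical input.

## 1 Introduction

Black branes with an $AdS_2\times\mathbb R^2$ horizon give a holographic description of locally quantum critical matter. Supersymmetric examples are especially useful, since supersymmetry protects them from the instabilities that often remove such ground states. The horizons are found by solving algebraic equations. It is harder to decide whether a given horizon is the end of a flow from a given UV theory.

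Donos and Gauntlett [1] constructed such flows numerically for $AdS_4\times Q^{111}$, supported by one electric and one magnetic baryonic charge. Their ansatz contains a one-parameter family of planar horizons. They integrated the flow for a few of these, finding an isolated solution with particular values of the scalar modes in the UV. They expected flows to exist for the whole family, and for many or all of the more general horizons of Donos, Gauntlett and Kim [2]. The planar horizons of [2] form a three-parameter family, up to scalings.

The general BPS equations have since been obtained in $D=4$ by Halmagyi, Petrini and Zaffaroni [3], using the truncation of [4], and in $D=11$ by Katmadas and Tomasiello [5]. Examples with spherical horizons were integrated numerically in [3]. Horizon geometries and entropies have been studied further in [6,7,8], and the entropy function has recently been derived from the dual field theory [9]. To our knowledge, the interpolating solutions with running scalars are known only through numerical examples.

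Here we settle the planar case. Label the electric and magnetic charges by $\beta_i$ and $\lambda_i$, $i=1,2,3$, with $\sum\beta_i=\sum\lambda_i=0$. Put $\ell_1=|\lambda_2-\lambda_3|$ and cyclically, and let $\mathcal P$ be the region

$$
\beta_i+\sqrt3\,\ell_i>0\quad(i=1,2,3),\qquad \sum_i\beta_i\ell_i<0 . \tag{1.1}
$$

For the ansatz (2.1) below we prove the following.

**(I)** *An $AdS_2\times\mathbb R^2$ fixed point exists if and only if $(\beta,\lambda)\in\mathcal P$, and it is unique. Up to overall scale, these are all the solutions of section 3.2 of [2] with base $\mathbb R^2\times S^2\times S^2\times S^2$.*

**(II)** *For every $(\beta,\lambda)\in\mathcal P$ and all real $\sigma_i$ with $\sum\sigma_i=0$, there is a solution that preserves two supersymmetries, is smooth for all $\rho\in\mathbb R$ and has no closed timelike curves. It tends to the fixed point as $\rho\to-\infty$. As $\rho\to\infty$ it approaches $AdS_4\times Q^{111}$, with*

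$$
\begin{gathered}
A=2\rho+o(1),\quad U_4=2\rho+o(1),\quad U_i=\sigma_ie^{-2\rho}+o(e^{-2\rho}),\\
V=O(e^{-4\rho}),\quad f_a=O(e^{-2\rho}),\quad w=O(e^{-6\rho}).
\end{gathered}\tag{1.2}
$$

In section 2 we give the flow equations and prove (I). In section 3 we prove (II) and discuss the dual field theory. Section 4 has some final comments, and four appendices contain the supporting calculations.

## 2 The flow equations and their fixed points

### 2.1 The ansatz

We use the conventions of [1,10]. Let $ds_i^2$ and $J_i$ be the metrics and Kähler forms of three two-spheres of radius $1/\sqrt8$, and let $\eta$ be the contact form of $Q^{111}$, with $d\eta=2\sum J_i$. Let $ds_4^2$ and $J_4$ refer to $\mathbb R^2$. Indices $i,j,k$ run from 1 to 3 and $a,b,c,d$ from 1 to 4, with different letters in one term taking different values. We set $\kappa_a=(1,1,1,0)$ and consider

$$
\begin{aligned}
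ds^2&=-e^{2A}(dt+w\eta)^2+d\rho^2+\sum_ae^{2U_a}ds_a^2+e^{2V}\eta^2,\\
F&=-d\big[(dt+w\eta)\wedge J\big]+G,\\
J&=e^A\Big(\sum_ae^{2U_a}J_a+e^Vd\rho\wedge\eta\Big),\\
G&=\sum_i\lambda_iJ_i\wedge J_4+d\Big(\eta\wedge\sum_af_aJ_a\Big).
\end{aligned}\tag{2.1}
$$

All functions depend only on $\rho$. This is a planar version of the ansatz of [5]. The coefficients of $J_a\wedge J_b$ in $G$ are

$$
m_{ij}=2(f_i+f_j),\qquad m_{i4}=\lambda_i+2f_4 . \tag{2.2}
$$

The $AdS_4\times Q^{111}$ vacuum has $A=U_4=2\rho$, with everything else zero.

### 2.2 The flow equations

Let $\langle u,v\rangle=\sum_{i\ne j}u_iv_j$. This form has signature $(+,-,-)$, and vectors with positive components are timelike. The charges enter through the cubic

$$
\Phi(z)=z_4\big(6+\langle z,z\rangle\big)+\Phi_0(z),\qquad
\Phi_0=\lambda_1z_2z_3+\lambda_2z_3z_1+\lambda_3z_1z_2+\sum_i\beta_iz_i . \tag{2.3}
$$

With $\mu_i=\lambda_i+2z_4$, its derivatives $Q_a=\partial_a\Phi$ satisfy

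$$
Q_i=\beta_i+\mu_kz_j+\mu_jz_k,\qquad Q_4=6+\langle z,z\rangle,\qquad \sum_iQ_i=\sum_i\mu_i(z_j+z_k). \tag{2.4}
$$

Define $s$ by $d\rho=e^Vds$, and use a prime for $d/ds$. With $U=\sum_aU_a$, put

$$
p_a=e^{2U-2U_a},\quad \zeta=e^{2U-2V},\quad n=\zeta we^{A+2V},\quad x_a=\frac{p_a}{\zeta},\quad X=\sum_ix_i .
$$

Appendix A shows that (2.1) is a supersymmetric solution if $A=4s-V-U$ and

$$
\begin{aligned}
\zeta'&=4(X-2)\zeta, & p_a'&=2(X-\kappa_ax_a)p_a-Q_a(f),\\
n'&=4Xn-M, & f_a'&=4\kappa_an/\zeta-\sum_bm_{ab}x_b ,
\end{aligned}\tag{2.5}
$$

where $M=\sum_{a<b}m_{ab}p_ap_b/\zeta$. These equations have the first integral

$$
q=M-\Phi(f)+4(2-X)n,\qquad\text{so that}\qquad n'=8n-\Phi(f)-q . \tag{2.6}
$$

Indeed, with $\nu=n/\zeta$ they take the Hamiltonian form $p_a'=\partial q/\partial f_a$, $f_a'=-\partial q/\partial p_a$, $\nu'=\partial q/\partial\zeta$, $\zeta'=-\partial q/\partial\nu$.

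The planar system of [1] has $U_1=U_2$, $w=0$, $f_a=(f,-f,0,0)$, $\beta_i=(\beta,\beta,-2\beta)$ and $\lambda_i=(\lambda,-\lambda,0)$.

### 2.3 Complex variables

The area density $\mathcal A$ of a surface of constant $t$ and $\rho$ is given by $\mathcal A^2=p_1p_2p_3p_4/\zeta-n^2$. We work in the domain $\mathcal D$ where $p_a,\zeta,\mathcal A^2>0$. There $t$ is a time function, so there are no closed timelike curves. Define

$$
z_a=\varphi_a+\mathrm i\tau_a=f_a+\frac{\mathrm i\mathcal A-n}{p_a},\qquad \tan\gamma=\frac n{\mathcal A}. \tag{2.7}
$$

Then $(z,\mathcal A,\gamma)$ identifies $\mathcal D$ with $\mathbb H^4\times\mathbb R_+\times(-\frac\pi2,\frac\pi2)$, where $\mathbb H$ is the upper half plane. Let a dot denote $d/dr=\cos\gamma\,d/ds$, and put

$$
\theta=\dot{\mathcal A}/\mathcal A,\qquad \xi_a=\dot z_a/\tau_a,\qquad E_a=Q_a(z)/p_a .
$$

In appendix B we derive

$$
\mathrm i\bar\xi_a=\theta+e^{-\mathrm i\gamma}E_a,\qquad \Phi(z)+q=2\mathrm i\mathcal A\,(4-\theta e^{\mathrm i\gamma}), \tag{2.8}
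$$

$$
\dot\gamma=-4\sin\gamma-\tfrac12\sum_a\mathrm{Re}\,\xi_a,\qquad
\dot\theta=4\theta\cos\gamma-\mathcal K,\qquad
\mathcal K=\tfrac12\theta^2+\tfrac12\sum_a\big|\xi_a-\tfrac{\mathrm i}2\theta\big|^2 . \tag{2.9}
$$

The equation for $\theta$ is the Raychaudhuri equation for radial null rays. Taylor expansion about $\varphi$ also gives, with $\tau\cdot Q=\sum_a\tau_aQ_a$,

$$
\mathrm{Im}\,\Phi(z)=\tau\cdot Q(\varphi)-\tau_4\langle\tau,\tau\rangle,\qquad
\mathrm{Re}\,\tau\cdot Q(z)=\tau\cdot Q(\varphi)-3\tau_4\langle\tau,\tau\rangle . \tag{2.10}
$$

### 2.4 The $AdS_2\times\mathbb R^2$ fixed points

At a fixed point of (2.5), $n'=\sum p_af_a'=0$ forces $n=0$. By (2.8) and (2.10), fixed points therefore correspond exactly to critical points $z^*\in\mathbb H^4$ of $\Phi$, with

$$
\gamma=0,\qquad \mathcal A_*=\tfrac18\mathrm{Im}\,\Phi(z^*)=\tfrac14\tau_4\langle\tau,\tau\rangle,\qquad q_*=-\mathrm{Re}\,\Phi(z^*). \tag{2.11}
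$$

The equation $Q_4=0$ gives $\langle\varphi,\tau\rangle=0$, so $\langle\varphi,\varphi\rangle\le0$ and $\langle\tau,\tau\rangle\le6$.

To identify these solutions, note that $X=2$ and $x_i=\tau_j\tau_k\tau_4/\mathcal A_*$. The equations $\sum_bm_{ab}x_b=0$ and the last identity in (2.4) become

$$
m_{i4}=\frac{g_i\tau_4}{x_i},\quad m_{jk}=\frac{g_i\tau_j\tau_k}{x_i\tau_i},\quad \sum g_i=0,\quad \sum g_i^2=8\sum_{i<j}x_ix_j , \tag{2.12}
$$

for some real $g_i$. These are the conditions (3.22)–(3.24) of [2] with $l_4=0$, $x_i=2l_i/\sum l$ and $g_i=8m^{[2]}_{jk}/\sum l$.

Conversely, take such $x_i>0$ and $g_i$, and any $\zeta,p_4>0$. Then (2.12) determines $f_a$ and $\lambda_i$, and $p_a'=0$ determines $\beta_i$ and the constant term in $Q_4$. That constant equals $\langle\tau,\tau\rangle-\langle\varphi,\varphi\rangle>0$, and the scaling symmetry of $D=11$ supergravity sets it to 6.

We next show that *$\Phi$ has at most one critical point in $\mathbb H^4$, and it is nondegenerate.* For $z_4\in\mathbb H$ the equations $Q_i=0$ are linear in the $z_i$, with determinant $2\mu_1\mu_2\mu_3\neq0$. Eliminating the $z_i$ gives, for distinct $\lambda_i$,

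$$
\Phi_{\rm red}=6z_4+\sum_i\frac{\varrho_i}{\mu_i},\qquad
\varrho_i=\frac{[\beta_j(\lambda_j-\lambda_i)-\beta_k(\lambda_k-\lambda_i)]^2}{4(\lambda_j-\lambda_i)(\lambda_k-\lambda_i)} . \tag{2.13}
$$

For generic charges the residues at the outer poles are positive and the middle one is negative. The equation $\sum\varrho_i/\mu_i^2=3$ has degree six, and it has a real root in each of the four intervals cut out by the poles. It thus has at most one root in $\mathbb H$, counted with multiplicity. Since $\Phi_{\rm red}$ depends continuously on the charges, locally uniformly in $\mathbb H$, Hurwitz's theorem extends this to all charges.

We will also need a maximum property. For real $\varphi\in\mathbb R^4$, the quadratic function $\tau^*\cdot Q(\varphi)$ is stationary at $\varphi^*$. Its quadratic part is $\tau^*_4\langle\varphi,\varphi\rangle+2\varphi_4\langle\varphi,\tau^*\rangle$, which is non-positive when $\langle\varphi,\tau^*\rangle=0$. Hence

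$$
\tau^*\cdot Q(\varphi)\le12\mathcal A_*\qquad\text{whenever}\quad\langle\varphi,\tau^*\rangle=0 . \tag{2.14}
$$

### 2.5 The allowed charges

Suppose a fixed point exists. On the real line $\varphi=\varphi^*+y\tau^*$, each $Q_a$ is a quadratic in $y$ with positive leading coefficient and zeros at $y=\pm\mathrm i$. All the $Q_a$ are therefore positive on this line.

At the point of the line where $\varphi_1+\varphi_2=0$ we obtain $\varphi_1^2<3$ and $\beta_3+(\lambda_2-\lambda_1)\varphi_1>0$. Thus $\beta_3+\sqrt3\ell_3>0$, and similarly for the other indices.

Now order $\lambda_1\le\lambda_2\le\lambda_3$ and go to the point where $\mu_2=0$. We cannot have $\lambda=0$, since then every $\beta_i=Q_i$ would be positive. From $Q_1=\beta_1+\ell_1\varphi_2>0$ and $Q_3=\beta_3-\ell_3\varphi_2>0$ we get $\ell_3\beta_1+\ell_1\beta_3>0$. This is the last inequality in (1.1).

For the converse, note that $\mathcal P$ is connected. It has convex fibres over $\lambda\ne0$, and the continuous section $\beta_i=\frac13\sum_j\ell_j-\ell_i$. The charges admitting a fixed point form a non-empty subset, which is open by nondegeneracy. It remains to show that this subset is closed in $\mathcal P$.

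Take a sequence of fixed points whose charges converge in $\mathcal P$. Here and below we pass to subsequences as needed, and $c,C$ denote positive constants. Relabel so that $\tau_1\le\tau_2\le\tau_3$. Since $\partial\Phi_{\rm red}/\partial z_4\to6$ uniformly at infinity, $z_4$ is bounded. So are $\tau_1$ and $\mathcal A_*$, because $\langle\tau,\tau\rangle\le6$.

For the limiting charges, consider the three conditions

$$
y^2<3,\qquad \beta_2+(\lambda_3-\lambda_1)y>0,\qquad\beta_3+(\lambda_2-\lambda_1)y>0 .
$$

They define intervals that meet pairwise, by (1.1), and so have a common point $y$. Apply (2.14) with

$$
\varphi=\Big(y,\ y\,\frac{\tau_1-\tau_3}{\tau_1+\tau_3},\ -y,\ -\frac{\lambda_1}2\Big).
$$

At this point $Q_2,Q_3,Q_4\ge c$ and $Q_1$ is bounded. Therefore $\tau_2+\tau_3+\tau_4\le C(\mathcal A_*+\tau_1)$, and all the $\tau_a$ are bounded.

If $\tau_1/\tau_3\to0$, this inequality gives $\tau_2+\tau_3+\tau_4\le C\tau_2\tau_3\tau_4$, so these three are bounded below. Then $x_2,x_3\asymp\tau_1\to0$. The first and third equations of (2.12) give $g_i=O(\tau_1)$, contradicting the fourth.

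Hence $\tau_1\ge c\tau_3$ and $x_i\ge c$. Now (2.12) gives $z_i=O(\tau_3)$ and $m_{i4}=O(\tau_4)$. The equation $Q_4=0$ bounds $\tau_3$ below, and $\lambda\neq0$ bounds $\tau_4$ below. The critical points thus converge in $\mathbb H^4$, which completes the proof of (I).

For the charges of [1], (1.1) reads $0<\beta<\sqrt3|\lambda|$. Their main example, $\beta=\sqrt{2/3}\,\lambda$, has $2z^*_4=\mathrm i\lambda/\sqrt3$ and $\mathcal A_*=\sqrt3\lambda/8$, in agreement with the horizon given there.

## 3 Supersymmetric domain walls

Fix $(\beta,\lambda)\in\mathcal P$ and $\sigma$. We first construct solutions that start near the horizon and reach a large area $\Lambda$, where they satisfy chosen boundary conditions. We then send $\Lambda\to\infty$.

### 3.1 Admissible solutions

Call a solution in $\mathcal D$ *admissible* if

$$
q=q_*,\qquad \mathcal A\ge\mathcal A_*,\qquad0\le\theta\le8,\qquad|f_4|\le f_{\max}=1+|\varphi_4^*|+\max_i|\lambda_i| .
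$$

These conditions are preserved for as long as $\theta\geq0$, because $\dot\theta\le4\theta-\theta^2/2$ and $f_4'=-\sum_i(\lambda_i+2f_4)x_i$.

On an admissible solution (2.9) gives

$$
\frac{d}{dr}(4\ln\mathcal A-\theta)\ge\mathcal K,\qquad \frac d{dr}(1-\cos\gamma)\le-3\sin^2\gamma+\tfrac14\sum_a|\xi_a|^2 .
$$

With $\mathcal E=\theta^2+\gamma^2+\sum_a|\xi_a|^2$ it follows that

$$
\int_{r_1}^{r_2}\mathcal E\,dr\le C\Big(1+\ln\frac{\mathcal A(r_2)}{\mathcal A(r_1)}\Big). \tag{3.1}
$$

Now $|\xi_a|$ is the speed of $z_a$ in the hyperbolic metric. So $z$ stays in a compact subset of $\mathbb H^4$ over any bounded range of $r$. The bound on $f_4=\varphi_4+\tau_4\tan\gamma$ then keeps $\gamma$ away from $\pm\pi/2$. An admissible solution therefore cannot leave $\mathcal D$ at finite $r$.

In appendix C we prove two further facts.

**(IR1)** An admissible solution defined for all $r\le0$ tends to the fixed point as $r\to-\infty$.

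**(IR2)** Fix $\epsilon>0$, $\Lambda$, and a compact set of ratios $\tau_1:\tau_2:\tau_3$. Admissible solutions with $\mathcal A_*+\epsilon\le\mathcal A\le2\Lambda$ that end with ratios in this set have uniformly bounded length in $r$.

### 3.2 Shooting from the IR

By the holomorphic Morse lemma there are coordinates $v_a$ near $z^*$ in which $\Phi=\Phi(z^*)+\mathrm i\sum v_a^2$. For small $\epsilon$ let $D$ be the real four-ball $|v|^2\le8\epsilon$, a piece of the Lefschetz thimble. We start solutions at

$$
z\in D,\qquad\mathcal A=\mathcal A_*+\epsilon,\qquad\gamma=0 .
$$

By (2.8) they have $q=q_*$ and initially $\theta=(8\epsilon-|v|^2)/2\mathcal A$. We stop each one as soon as $\theta=0$, or $\mathcal A=2\Lambda$, or $r=r_0$. We call these *trial solutions*. They are admissible, and those starting on $\partial D$ stop immediately.

At a zero of $\theta$ we have $\dot\theta=-\mathcal K<0$. Otherwise (2.8) would give $z=z^*$ and $\mathcal A=\mathcal A_*$. Before this zero $\mathcal A$ is strictly increasing. The final values $z(v)$ and $\mathcal A(v)$ are therefore continuous on $D$.

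For positive $R=(R_1,R_2,R_4)$ define

$$
\Psi_R(z)=\Big(\ln\frac{\tau_1}{R_1\tau_3},\ \ln\frac{\tau_2}{R_2\tau_3},\ \ln\frac{\tau_4}{R_4\tau_3},\ \langle\varphi,\tau\rangle\Big),
$$

and let $R_a^*=\tau_a^*/\tau_3^*$. On the zero set of $\Psi_{R^*}$ we have $\tau=y\tau^*$ with $y>0$. There (2.10) and (2.14) give

$$
\mathrm{Im}\,\Phi\le(12y-4y^3)\mathcal A_*\le8\mathcal A_* . \tag{3.2}
$$

On $D$, however, $\mathrm{Im}\,\Phi=8\mathcal A_*+|v|^2$. So $D$ meets this zero set only at $z^*$. The intersection is transverse, since the Hessian of $\mathrm{Im}\,\Phi$ is positive on one tangent space and non-positive on the other. Thus $\Psi_{R^*}|_D$ has Brouwer degree $\pm1$. The map $v\mapsto\Psi_{R^*}(z(v))$ has the same boundary values, and hence the same degree.

We now deform $R$ in two stages. First, at fixed $R_4$, we move $R_1$ and $R_2$ along a straight line to the values for which

$$
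\tau_i^{-1}\ \propto\ 1-2(3/7)^{1/4}\,\sigma_i\,\Lambda^{-1/2} . \tag{3.3}
$$

Second, we increase $R_4$ to infinity. Throughout, and for all large $\Lambda$, the ratios $\tau_1:\tau_2:\tau_3$ lie in one compact set. By (IR2) we can choose $r_0$ so that no zero of $\Psi_R(z(v))$ comes from a solution stopped at $r_0$.

When $\Psi_R(z)=0$ we have

$$
\mathrm{Im}\,\Phi=\tau_4\big(6+\langle\varphi,\varphi\rangle-\langle\tau,\tau\rangle\big)+\mathrm{Im}\,\Phi_0\ \le\ \tau_4\Big(C-c\sum_i|z_i|^2\Big). \tag{3.4}
$$

Here we used that $\langle\,,\rangle$ is negative definite on the orthogonal complement of $\tau$, and that $|\mathrm{Im}\,\Phi_0|\le C\tau_4(1+\sum_i|\varphi_i|)$. The constants do not depend on $\epsilon$ or $\Lambda$.

Let $O=\{v:\mathcal A(v)>\Lambda\}$, an open set whose closure avoids $\partial D$. A solution stopped at $\theta=0$ ends with $\mathrm{Im}\,\Phi=8\mathcal A>8\mathcal A_*$. By (3.2), all zeros for $R=R^*$ then have $\mathcal A(v)=2\Lambda$, so the degree on $O$ is $\pm1$. For very large $R_4$ there are no zeros at all, since $z(D)$ is compact. At some point of the deformation there is therefore a zero on $\partial O$.

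This zero has $\mathcal A=\Lambda$ and $\theta=0$, so $\Phi+q_*=8\mathrm i\Lambda$. By (3.4) the $z_i$ are bounded and $\tau_4\ge c\Lambda$. For large $\Lambda$ this cannot happen in the first stage, where $\tau_4=R_4^*\tau_3$. It thus happens in the second, and (3.3) holds.

At this endpoint $p_i=\Lambda/\tau_i\ge c\Lambda$ and $p_4=\Lambda/\tau_4\le C$. Also $Q_4(z)$ is real and bounded, and $\Phi=z_4Q_4+\Phi_0$. From (2.7) and $|f_4|\le f_{\max}$,

$$
8\mathrm i\Lambda=(\mathrm i\Lambda-n)\,Q_4(z)/p_4+O(1).
$$

In summary, for each small $\epsilon$ and large $\Lambda$ there is a trial solution whose endpoint $s=T$ satisfies (3.3) and

$$
\mathcal A=\Lambda,\qquad p_i\ge c\Lambda,\qquad p_4+|n|+\sum_a|f_a|\le C,\qquad Q_4(z)/p_4=8+O(\Lambda^{-1}). \tag{3.5}
$$

### 3.3 The UV region

Take a sequence of these solutions with $\epsilon\to0$ and $\Lambda\to\infty$. In appendix D we prove the following.

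**(UV)** Choose a point on each solution. If at these points $p_i\to\infty$ and $p_i/p_j\to1$, while $f_a$, $n$ and $p_4$ stay bounded, then $x_i\to1$ and $f_i\to0$.

This applies at $T$. There $\tau_i^2=p_4+o(1)$, by the definition of $\mathcal A$, and (3.5) gives $6-6\tau_i^2=8p_4+o(1)$. Thus $\tau_i^2\to3/7$ and $\zeta/\Lambda=1/(x_i\tau_i)\to(7/3)^{1/2}$. By (3.3),

$$
d_{ij}\equiv\sqrt\zeta\,(x_i-x_j)\ \longrightarrow\ -2(\sigma_i-\sigma_j)\qquad\text{at }s=T. \tag{3.6}
$$

Put $\delta_i=x_i-1$, and let $\mathcal B$ be the region $|\delta_i|,|f_i|\le1/20$. Choose the origin of $s$ on each solution so that $[0,T]$ is the longest interval ending at $T$ on which it lies in $\mathcal B$. The solutions start with $X$ close to 2, outside $\mathcal B$, so $s=0$ is a point of $\partial\mathcal B$.

Several estimates hold on $[0,T]$, uniformly along the sequence. Integrating (2.6) and $p_4'\ge5p_4-7$ backwards from $T$ gives $|n|,p_4\le C$. Next,

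$$
\mathcal A_*^2\le\zeta^2x_1x_2x_3\,p_4 \tag{3.7}
$$

bounds $\zeta$ below, and $3\le\zeta'/\zeta\le5$. From (2.5),

$$
\delta_i'=-2x_i\Big(\delta_i+\sum_{l=1}^3\delta_l\Big)-\frac{Q_i}\zeta,\qquad
d_{ij}'=-2(\delta_i+\delta_j)d_{ij}-\frac{Q_i-Q_j}{\sqrt\zeta}.
$$

The first equation gives $|\delta|'\le-\frac85|\delta|+Ce^{-3s}$, so $|\delta|\le Ce^{-s}$. Integrating the second backwards from $T$ then gives

$$
|d_{ij}(s)-d_{ij}(T)|\le Ce^{-s}. \tag{3.8}
$$

It follows that $\zeta(0)$ is bounded. Otherwise (3.8) shows that (UV) applies at $s=0$, placing that point in the interior of $\mathcal B$. Then (3.7) bounds $p_4(0)$ below, so the states at $s=0$ lie in a compact subset of $\mathcal D$. Since $\zeta(T)\to\infty$, we also have $T\to\infty$.

### 3.4 The domain wall

Pass to a subsequence on which the states at $s=0$ converge. The limit is an admissible solution that stays in $\mathcal B$ for all $s\ge0$.

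The parts of the trial solutions before $s=0$ have lengths in $r$ tending to infinity. If not, the compactness shown in section 3.1 would make the limit pass through the fixed point at finite $r$. It would then be constant, which is impossible in $\mathcal B$. The limit is therefore admissible for all negative $r$. By (IR1) it tends to the fixed point, and $s,\rho\to-\infty$ there.

In the UV, $\zeta e^{-4s}$ has a positive limit, which we set to 1 by shifting $s$. Equations (3.6) and (3.8) give

$$
x_i-x_j=-2(\sigma_i-\sigma_j)e^{-2s}+o(e^{-2s}).
$$

The remaining fall-offs follow in turn from

$$
\begin{aligned}
X'&=-\tfrac83X(X-3)+O(e^{-4s}),\\
f_i'&=-2\Big(f_i+\sum_{l=1}^3f_l\Big)+O(e^{-2s})\max_l|f_l|+O(e^{-4s}),\\
f_4'&=-2Xf_4-\sum_i\lambda_i\delta_i,\\
p_4'&=2Xp_4-6-\langle f,f\rangle .
\end{aligned}
$$

They give $X=3+O(e^{-4s})$ and $f_a=O(e^{-2s})$. Since $p_4$ is bounded, they also give $p_4=1+O(e^{-4s})$.

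Finally, $p_4=e^{2\sum_iU_i}$, $x_i=e^{2V-2U_i}$ and $n$ is bounded. Choosing the origin of $\rho$ so that $\rho-s\to0$, we obtain (1.2). This proves (II).

### 3.5 Dual SCFT interpretation

With the boundary conditions for the gauge fields used in [1], the solutions describe the $N=2$ SCFT at baryonic charge densities $\beta_i$, in baryonic magnetic fields $\lambda_i$. The entropy density is $\mathrm{Im}\,\Phi(z^*)/32G_4$ and does not depend on $\sigma$. In this respect $\Phi$ plays the role of the entropy functions of [8,9].

The $\sigma_i$ are the dimension-one modes of the two Betti scalars, so they need no tuning. Suppose these modes are treated as sources, and the corresponding pseudo-scalar modes as expectation values. Then the solution with $\sigma=0$ is a supersymmetric ground state with finite entropy density and no scalar deformation.

The isolated solution of [1] comes from an IR expansion with two irrelevant modes, but there is a third even within that ansatz. Linearise about their main example, with perturbations proportional to $e^{4\delta s}$. Let $a_0$, $a_f$ and $a_b$ be the variations of $\ln\sqrt\zeta$, $\ln|f|$ and $\ln(\sqrt\zeta\,x_b)$. Then

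$$
\begin{gathered}
(\delta-\tfrac13)a_1=a_0,\qquad(\delta-\tfrac13)a_3=a_0-2a_f,\qquad(\delta-1)a_4=a_0+2a_f,\\
(3\delta+1)a_f=a_4-a_3,\qquad3(\delta+1)a_0=2a_1+a_3 .
\end{gathered}
$$

The characteristic equation is $(\delta-1)(27\delta^4+18\delta^3-75\delta^2-38\delta+32)=0$. Besides $\delta=1$ and the root in $(1,\frac32)$ used in [1], it has a root in $(0,\frac12)$.

Generic charges also require the function $w$. Equation (2.6) gives $n\to q_*/8$ in the UV, which is an $R$-charge density, so a flow with $w=0$ and the asymptotics (1.2) needs $q_*=0$. This holds only on a hypersurface in $\mathcal P$. Indeed $dq_*=-\sum\varphi_i^*d\beta_i$ at fixed $\lambda$. The $\varphi_i^*$ are not all equal, since $\langle\varphi^*,\tau^*\rangle=0$ would then force $g=0$ in (2.12).

## 4 Final comments

We have shown that every planar horizon of [2] with three spheres in its base is the IR limit of supersymmetric flows from $AdS_4\times Q^{111}$, and that the allowed charges are given by (1.1). We have not shown that the flow with given $\sigma$ is unique. Nor have we studied its extension through the horizon, where non-integer exponents appear. The non-existence statement in (I) concerns only the ansatz (2.1).

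It would be interesting to treat spherical and hyperbolic horizons in the same way. The present proof does not cover them, because the bound on $f_4$ uses the flatness of the horizon. It would also be interesting to recover the region (1.1) from the field theory calculation of [9].

## A Killing spinor analysis

The equations obtained here are a case of those in [5]. We verify them directly.

Use the frame of [1], with $e^0=e^A(dt+w\eta)$, $e^3=d\rho$ and $e^\sharp=e^V\eta$. The ten spatial directions form five planes, with area forms $\Omega^a=e^{2U_a}J_a$ and $\Omega^5=e^3\wedge e^\sharp$. Let $I_\alpha$ be the product of the two gamma matrices of plane $\alpha$. The projections of [1] leave two spinors, on which $I_1=\dots=I_5=\Gamma^0\equiv I$. We take $\varepsilon=e^{A/2}\varepsilon_0$, with $\varepsilon_0$ the corresponding Killing spinor on $Q^{111}$.

Write $e^Ad(w\eta)=\sum o_\alpha\Omega^\alpha$ and $G=\sum_{\alpha<\alpha'}G_{\alpha\alpha'}\Omega^\alpha\wedge\Omega^{\alpha'}$. Then

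$$
F=e^{-V}e^0\wedge e^3\wedge\sum_ah_a\Omega^a+F_{\rm m},\qquad h_a=A'+2U_a'-2\kappa_ax_a ,
$$

where $F_{\rm m}$ has components $F_{\alpha\alpha'}=G_{\alpha\alpha'}-o_\alpha-o_{\alpha'}$. The Killing spinor equation is

$$
\nabla_N\varepsilon+\tfrac1{24}(3\hat F\Gamma_N-\Gamma_N\hat F)\varepsilon=0,\qquad \hat F=\tfrac1{4!}F_{N_1\dots N_4}\Gamma^{N_1\dots N_4}.
$$

First consider the terms that do not involve $o_\alpha$ or $F_{\rm m}$, and put $h=\sum h_a$. They equal $e^{-V}\Gamma_{N3}\varepsilon$ times

$$
\tfrac12A'-\tfrac h6,\qquad\tfrac12(U_a'-\kappa_ax_a)+\tfrac{h-3h_a}{12},\qquad\tfrac12(V'+X-4)+\tfrac h{12},
$$

for $N=0$, $N$ in plane $a$, and $N=\sharp$, respectively. The $N=3$ term is proportional to the first of these. They all vanish if

$$
\begin{gathered}
(A+V+U)'=4,\qquad\zeta'=4(X-2)\zeta,\\
p_a'=2(X-\kappa_ax_a)p_a-p_ah_a .
\end{gathered}
$$

For the other terms put $o=\sum o_\alpha$, $F_\alpha=\sum_{\alpha'}F_{\alpha\alpha'}$ and $F_{\rm t}=\frac12\sum F_\alpha$. They are

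$$
\big(\tfrac o4+\tfrac{F_{\rm t}}{12}\big)I\varepsilon\quad(N=0),\qquad
\big(\tfrac{o_\alpha+F_\alpha}4-\tfrac{F_{\rm t}}{12}\big)\Gamma_N\varepsilon\quad(N\text{ in plane }\alpha).
$$

They vanish if $\sum_{\alpha'}G_{\alpha\alpha'}=2o_\alpha$, since then $F_\alpha=-o_\alpha-o$ and $F_{\rm t}=-3o$. Explicitly, these five conditions are

$$
f_a'+\sum_bm_{ab}x_b=4\kappa_awe^{A+2V},\qquad\sum_ax_af_a'=2e^{A+2V}w'.
$$

Using $(A+2V)'=8-2X$, they give the second line of (2.5).

The Bianchi identity holds by construction. With $\hat J_a=\prod_{b\ne a}J_b$, the same five conditions give

$$
*F=(dt+w\eta)\wedge\big(J\wedge F_{\rm m}+\tfrac12d(w\eta)\wedge J\wedge J\big)-\eta\wedge\sum_ap_ah_a\hat J_a .
$$

The equation $d{*F}+\frac12F\wedge F=0$ then reduces to $d(\eta\wedge\sum p_ah_a\hat J_a)=\frac12G\wedge G$. Its components containing $ds$ are solved by $p_ah_a=Q_a(f)$, with $\beta_i$ and 6 as integration constants. The remaining component requires $\sum\beta_i=0$.

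The Killing vector built from $\varepsilon$ is timelike. A theorem of Gauntlett and Pakis [10] states that in this case the Bianchi identity and the four-form equation imply the Einstein equations.

## B The equations in complex variables

Put $u=\mathrm i\mathcal A-n$, so that $u+\bar u=-2n$ and $|u|^2=p_1p_2p_3p_4/\zeta$. Define $Y_a=X-\kappa_ax_a$, $\pi_a=p_a'/p_a$ and $M_a=p_a\sum_bm_{ab}x_b$. Since $\partial_a\partial_b\Phi(f)=m_{cd}$ and $\partial_a\partial_b\partial_c\Phi=2\kappa_d$, expansion about $f$ gives

$$
\begin{aligned}
E_a&=\frac{Q_a(f)}{p_a}+\frac{M-M_a+2uY_a}{\bar u},\\
\Phi(z)&=\Phi(f)+u\sum_a\frac{Q_a(f)}{p_a}+\frac u{\bar u}(M+2uX).
\end{aligned}
$$

The flow equations give

$$
\frac{Q_a(f)}{p_a}=2Y_a-\pi_a,\qquad M-M_a=4nY_a+p_af_a'-n',\qquad\sum_a\pi_a=(\ln|u|^2)'+4X-8 .
$$

Substituting these and (2.6), we find

$$
\bar uE_a=p_a\bar z_a'+\mathrm i\mathcal A',\qquad\bar u\,\big(\Phi(z)+q-8\mathrm i\mathcal A\big)=-2\mathcal A\mathcal A'.
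$$

Since $\bar u=-\mathrm i\mathcal Ae^{-\mathrm i\gamma}/\cos\gamma$, this is (2.8).

Next, $\sum p_af_a'=4nX-2M$ gives $\sum p_a\varphi_a'=-8n-2\mathcal A\gamma'$, which is the equation for $\dot\gamma$. Finally, the first equation of (2.8) gives

$$
\dot\Phi=\mathcal Ae^{\mathrm i\gamma}\sum_a\big(\mathrm i|\xi_a|^2-\theta\xi_a\big).
$$

Compare this with the derivative of the second equation of (2.8), divide by $2\mathrm i\mathcal Ae^{\mathrm i\gamma}$, and take the real part. The result is the equation for $\dot\theta$.

We record two consequences. From $p_a=\mathcal A/\tau_a$ and (2.8),

$$
\dot p_a=-\mathrm{Re}\big(e^{-\mathrm i\gamma}Q_a(z)\big). \tag{B.1}
$$

From (2.8) and (2.10),

$$
\chi\equiv\frac{\tau_4\langle\tau,\tau\rangle}{2\mathcal A}=X\cos^2\gamma=2-\tfrac12\theta\cos\gamma-\tfrac14\sum_a\mathrm{Re}\,E_a . \tag{B.2}
$$

## C Control in the IR

Consider a sequence of admissible states with $\mathcal A$ bounded and $\mathcal E\to0$. We claim that a subsequence does one of two things:

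1. It converges to the fixed point.
2. Exactly one $p_i$ tends to infinity, with $\dot p_i\ge c$, and the other two stay bounded.

By (2.8), $E_a\to0$. Then (B.2) gives $\tau_4\langle\tau,\tau\rangle\asymp1$, and so $Q_4(z)=o(\langle\tau,\tau\rangle)$. The imaginary part of this, with the reverse Cauchy–Schwarz inequality, gives

$$
\langle\varphi,\varphi\rangle\le\frac{\langle\varphi,\tau\rangle^2}{\langle\tau,\tau\rangle}=o(\langle\tau,\tau\rangle).
$$

The real part now gives $\langle\tau,\tau\rangle\le6+o(1)$. Hence $\tau_4\ge c$ and $\langle z,z\rangle\to-6$. The bound on $f_4$ implies $|\mu_i|\asymp\tau_4$.

Order $\tau_1\le\tau_2\le\tau_3$, so that $\tau_2\tau_3\tau_4\asymp1$. Write $\lambda_{j1}=\lambda_j-\lambda_1$. Since $Q_2=o(\tau_3\tau_4)$ and $Q_3=o(\tau_2\tau_4)$,

$$
z_j=-z_1-\frac{\lambda_{j1}z_1+\beta_k}{\mu_1}+o(\tau_j),\qquad\{j,k\}=\{2,3\}. \tag{C.1}
$$

Suppose $|z_1|\to\infty$, with $z_1/|z_1|\to e^{\mathrm i\vartheta}$ and $0\le\vartheta\le\pi$. As $\langle z,z\rangle$ is bounded, (C.1) gives $\lambda_{21}\lambda_{31}/\mu_1^2\to1$. Since $\mathrm{Im}\,\mu_1\ge c$, the limit of $\mu_1$ is purely imaginary and $\lambda_{21}\lambda_{31}<0$. The conditions $\tau_j>0$ then require

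$$
-\sin\vartheta+\lambda_{j1}\cos\vartheta/|\mu_1|\ge0
$$

for both $j=2$ and $j=3$, which is impossible. So $z_1$ is bounded, and by (C.1) so are $z_2$ and $z_3$.

If $\tau_4\to\infty$, then (C.1) gives $\tau_3=O(1/\tau_4)$, contradicting $\tau_2\tau_3\tau_4\asymp1$. Thus $z$ converges, with $\tau_2,\tau_3,\tau_4>0$ and $Q_2=Q_3=Q_4=0$ in the limit.

If $\tau_1>0$ in the limit, it is a critical point. By uniqueness and (2.8) we are in the first case.

If $\tau_1=0$, evaluate the $m_{ab}$ at $\varphi$. The imaginary parts of $Q_2=Q_3=Q_4=0$ are

$$
m_{13}\tau_4+m_{14}\tau_3=m_{12}\tau_4+m_{14}\tau_2=m_{13}\tau_2+m_{12}\tau_3=0 .
$$

Hence $m_{12}=m_{13}=m_{14}=0$. The last identity in (2.4) gives $\mathrm{Re}\,Q_1=-4\tau_4(\tau_2+\tau_3)<0$. By (B.1) we are in the second case, and the claim is proved.

It follows that, for a given upper bound on $\mathcal A$, there are constants $\mathcal E_0,P>0$ with the following property. Whenever $\mathcal E<\mathcal E_0$, we have $\min_ip_i\le P$, and $\dot p_i>0$ for any $p_i>P$.

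Where $\mathcal E\ge\mathcal E_0$ we have $|\dot p_i/p_i|\le C\sqrt{\mathcal E}\le C\mathcal E/\sqrt{\mathcal E_0}$. By (3.1), the total variation of $\ln p_i$ over this set is bounded. Therefore

$$
p_i(r_1)\le C\big(1+p_i(r_2)\big)\qquad\text{for }r_1<r_2 . \tag{C.2}
$$

*Proof of (IR1).* By (C.2) the $p_i$ are bounded for $r\le0$, which excludes the second case. By (3.1), the integral of $\mathcal E$ over $[r-1,r]$ tends to zero as $r\to-\infty$. These intervals thus contain points with $\mathcal E\to0$, and such points tend to the fixed point. The changes in $\gamma$ and $\ln\mathcal A$ across the intervals, and the hyperbolic distance travelled by $z$, are at most $C\int\sqrt{\mathcal E}\,dr\to0$. So the whole solution converges.

*Proof of (IR2).* Suppose the lengths are unbounded. By (3.1) there are points with $\mathcal E\to0$. At the last point of the closure of $\{\mathcal E<\mathcal E_0\}$ we have $\min_ip_i\le P$, and after it the $\ln p_i$ change by a bounded amount. The final ratios lie in a compact set, so all three $p_i$ are bounded at the end. By (C.2) they are bounded throughout, excluding the second case. The first case is excluded by $\mathcal A\ge\mathcal A_*+\epsilon$.

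## D Control in the UV

We first bound $X$. Since $\theta\le8$, our trial solutions have length at least one in $r$ when $\Lambda$ is large. On any unit interval, (3.1) bounds $\int\mathcal E\,dr$. From (B.2) we have $\chi\le2+C\sqrt{\mathcal E}$ and $|\dot\chi/\chi|\le C\sqrt{\mathcal E}$. Thus $\chi$ is bounded at some point of each unit interval, and varies by a bounded factor across it. It follows that everywhere

$$
X\le C\big(1+n^2/\mathcal A_*^2\big). \tag{D.1}
$$

With $\omega=1/\zeta$, the flow equations are polynomial in $(x_i,\omega,f_a,n,p_4)$. In particular,

$$
x_a'=x_a(8-2X-2\kappa_ax_a)-\omega Q_a(f),\qquad\omega'=(8-4X)\omega . \tag{D.2}
$$

At the points in (UV), (D.1) bounds the $x_i$. These variables therefore converge along a subsequence, with $\omega\to0$ and $x_i\to x\ge0$. Put $S=\sum_if_i$. Multiplying the first equation of (2.6) by $\omega$ shows that $x^2S=0$ in the limit.

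The solution through the limit point has $\omega=0$, $x_i=x(s)$, and

$$
\begin{aligned}
x'&=8x(1-x), & f_i'&=-2x(f_i+S),\\
p_4'&=6xp_4-6-\langle f,f\rangle, & n'&=8n-\Phi(f)-q_* .
\end{aligned}
$$

We follow it backwards. The trial solutions start with $\omega$ bounded away from zero, so they exist on, and converge on, every compact part of its backward interval of existence. The limit thus obeys (D.1), $p_4\ge0$ and $|f_4|\le f_{\max}$. We exclude three possibilities.

*Suppose $x>1$.* Then $S=0$, and $x\sim1/[8(s-s_0)]$ diverges at a finite $s_0$. Here $f_i=O((s-s_0)^{-1/4})$, so $\Phi(f)$ is integrable and $n$ stays bounded. This contradicts (D.1).

*Suppose $x=1$ and the $f_i$ do not all vanish.* Then $S=0$ and $\langle f,f\rangle=-c_1e^{-4s}$ with $c_1>0$. Hence $p_4=1-\frac{c_1}{10}e^{-4s}+c_2e^{6s}$, which becomes negative in the past. This is again a contradiction.

*Suppose $x<1$.* As $s\to-\infty$, $x\to0$ and $f$ converges. Far enough along the sequence, the trial solutions therefore pass through points where $f$ is bounded and

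$$
\mathcal N=\sum_ax_a+|\nu|+C_1\omega
$$

is as small as we please. Here $C_1$ is a large fixed constant, $x_4=\omega p_4$ and $\nu=\omega n$. Now use (D.2), the equation $\nu'=8\nu-\sum_{a<b}m_{ab}x_ax_b$, and the equation for $f$. They give $\mathcal N'\ge\mathcal N$ and $|f'|\le C\mathcal N$ while $\mathcal N$ is small and $f$ is bounded. So $\mathcal N$ stays small throughout the past. This contradicts the fact that the trial solutions start with $X$ close to 2.

The only remaining possibility is $x=1$ and $f_i=0$, which proves (UV).

## References

[1] A. Donos and J. P. Gauntlett, "Supersymmetric quantum criticality supported by baryonic charges," arXiv:1208.1494.

[2] A. Donos, J. P. Gauntlett and N. Kim, "AdS solutions through transgression," arXiv:0807.4375.

[3] N. Halmagyi, M. Petrini and A. Zaffaroni, "BPS black holes in $AdS_4$ from M-theory," arXiv:1305.0730.

[4] D. Cassani, P. Koerber and O. Varela, "All homogeneous $N=2$ M-theory truncations with supersymmetric $AdS_4$ vacua," arXiv:1207.5262.

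[5] S. Katmadas and A. Tomasiello, "$AdS_4$ black holes from M-theory," arXiv:1509.00474.

[6] J. Hong, N. T. Macpherson and L. A. Pando Zayas, "Aspects of $AdS_2$ classification in M-theory: solutions with mesonic and baryonic charges," arXiv:1908.08518.

[7] H. Kim and N. Kim, "Uplifting dyonic $AdS_4$ black holes on seven-dimensional Sasaki-Einstein manifolds," arXiv:2012.09757.

[8] S. M. Hosseini and A. Zaffaroni, "$\mathcal I$-extremization with baryonic charges," arXiv:2503.08591; "$\mathcal I$-extremization for $AdS_4$ black holes: master volume, free energy, and baryonic charges," arXiv:2505.10626.

[9] Z. Zhang, "A microscopic account for the entropy of baryonically charged black holes," arXiv:2612.06412.

[10] J. P. Gauntlett and S. Pakis, "The geometry of $D=11$ Killing spinors," arXiv:hep-th/0212008.
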